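# A short proof of the topological model for cosine maps with escaping critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pardo-Simón proved that a strongly postcritically separated cosine map, restricted to its Julia set, is a factor of an explicit model. We give a short, self-contained proof of the full theorem. It uses no orbifold metric, no quasiconformal map and no auxiliary entire function. It also dispenses with the separation inequality, so it applies, for example, to every cosine map whose two critical values escape.

## 1. Introduction

A *cosine map* is a function $f(z)=ae^z+be^{-z}$ with $ab\neq0$. Write $J(f)$ for its Julia set, $I(f)$ for its escaping set, and $P$ for the closure of the union of the orbits of its critical values $\pm2\sqrt{ab}$.

**The model** [P1]. Order the alphabet $\mathcal A=\mathbb Z\times\{L,R\}$ by
$$\dots<(1,L)<(0,L)<(-1,L)<\dots<(-1,R)<(0,R)<(1,R)<\cdots,$$
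and put $|(k,L)|=|(k,R)|=|k|$. Let $F(t)=e^t-1$, and let $\sigma$ be the shift on *addresses* $s=s_0s_1\ldots\in\mathcal A^{\mathbb N}$. For $x=(t,s)$ define
$$\mathcal F(x)=(F(t)-2\pi|s_1|,\ \sigma s).$$
Let $t_n(x)$ be the first coordinate of $\mathcal F^n(x)$, and put
$$X=\{x: t_n(x)\ge0\text{ for all }n\ge0\},\qquad X_{\rm esc}=\{x\in X:t_n(x)\to\infty\}.$$
For $Y\subset X$ write $\widetilde Y=Y\times\{-,+\}$. Order the *signed addresses* $(s,*)$ lexicographically, with $-<+$. Give $\widetilde X$ the topology induced by the usual topology in $t$ and the order topology in $(s,*)$. The order has no extreme elements, so this is also the cyclic order topology used in [P1]. The map $\mathcal F$ acts on $\widetilde X$ by keeping the sign. In [P1], $\widetilde X$ and $\widetilde X_{\rm esc}$ are called $J(\mathcal F)_\pm$ and $I(\mathcal F)_\pm$.

A *hair* is a nonempty set consisting of all points of $X$ with a given address. *Signed hairs* in $\widetilde X$ are defined likewise.

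**Rays.** A *ray tail* is a curve $\gamma:[u,\infty)\to I(f)$ on which $f^n\to\infty$ uniformly, such that every $f^n\circ\gamma$ is injective and tends to $\infty$. A *dynamic ray* is a maximal curve $\gamma:(0,\infty)\to I(f)$ whose restrictions to all $[u,\infty)$, $u>0$, are ray tails. It *lands* if it has a finite limit at $0$.

The *canonical rays* $\Gamma(s,*)$ of [P4, §3] are built by repeated pull-back. One starts with a tail $\Gamma_s$ of each address near infinity (see §3 below). The $(n+1)$-st tail of $(s,*)$ is the lift of the $n$-th tail of $(\sigma s,*)$ that comes in from $\infty$ along $\Gamma_s$ and, at every critical point, turns right if $*=+$ and left if $*=-$. The union of these tails is $\Gamma(s,*)$.

**Theorem.** *Let $f$ be a cosine map such that*
$$\text{no point of }J(f)\text{ is an accumulation point of }P.\tag{H}$$
*Then $\mathcal F$ is continuous on $\widetilde X$, and there is a continuous surjection $\varphi:\widetilde X\to J(f)$ with the following properties.*

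- (a) $f\circ\varphi=\varphi\circ\mathcal F$.
- (b) $\varphi^{-1}(I(f))=\widetilde X_{\rm esc}$.
- (c) *For $z\in I(f)$, $\ \#\varphi^{-1}(z)=2\prod_{j\ge0}\deg(f,f^j(z))\in\{2,4,8\}$.*
- (d) *$\varphi$ maps the signed hair of $(s,*)$ bijectively onto $\overline{\Gamma(s,*)}$, which is a dynamic ray together with its landing point. All canonical rays arise in this way.*

*Moreover, every dynamic ray of $f$, canonical or not, lands.*

**Previous results.** Rottenfußer and Schleicher [RS] constructed the rays of cosine maps. Schleicher [S] proved that they all land when both critical orbits are strictly preperiodic. Semiconjugacies from a model onto the Julia set were obtained by Rempe [R2] for hyperbolic entire functions and by Mihaljević-Brandt [MB] for strongly subhyperbolic ones.

For escaping critical values, the best result I know is Pardo-Simón's [P1, Theorems 1.2, 1.4 and 4.7]. It is the theorem above for *strongly postcritically separated* maps. These are the maps for which $P\setminus J(f)$ is compact and, for some $\epsilon>0$,
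$$|z-w|\ge\epsilon\max\{|z|,|w|\}\quad\text{for all distinct }z,w\in P\cap J(f).$$
Her proof conjugates the model to a cosine map of disjoint type and then applies the main theorem of [P2]. That theorem, which covers many other entire functions, rests on:

- orbifold expansion and length bounds in modified homotopy classes [P3];
- the combinatorics of signed addresses and "fundamental hands" [P4];
- an extension [P5] of Rempe's conjugacy near infinity [R2].

**What is new.** We use none of these results. There are three simplifications.

1. Orbifold expansion and the homotopy estimates are replaced by Koebe's theorem and a short induction that needs no rate of contraction (§4).
2. The two signs are realised as the two boundary values of inverse branches along a slit (§5).
3. The fibres are counted using the deck group of $f$, without analysing how rays overlap (§6).

Hypothesis (H) is also strictly weaker than strong postcritical separation (§7). It holds whenever each critical value escapes, is preperiodic, or converges to an attracting cycle.

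Besides textbook material (covering spaces and the theorems of Koebe and Schoenflies), the proof of the theorem quotes one fact: $J(f)=\overline{I(f)}$ for every transcendental entire function with bounded singular set [E, EL].

## 2. Elementary facts

### The model

Write $x+\tau=(t+\tau,s)$. Since $F(t+\tau)-F(t)\ge F(\tau)$ for $t,\tau\ge0$,
$$t_n(x+\tau)\ge t_n(x)+F^n(\tau)\qquad(x\in X,\ \tau\ge0).\tag{1}$$
For $\tau>0$, the sequence $F^n(\tau)$ increases to $\infty$. Put $\ell_\alpha(t)=\log(1+t+2\pi|\alpha|)$. Then
$$\mathcal F^{-1}(t,s)=\{(\ell_{s_0}(t),\alpha s):\alpha\in\mathcal A\}\subset X\qquad((t,s)\in X).\tag{2}$$
Give $X$ the product topology, with $\mathcal A$ discrete. It is closed in $[0,\infty)\times\mathcal A^{\mathbb N}$. Its components are the hairs. They are closed half-lines, and $\mathcal F$ maps each hair homeomorphically onto a hair.

A neighbourhood base at $(s,+)$ consists of the sets
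$$\{(s',*)\ge(s,+):s'_j=s_j\text{ for }j\le n\},$$
and symmetrically at $(s,-)$. Thus $\widetilde X$ is first countable. Since $\sigma$ preserves the order of addresses with a common first symbol, $\mathcal F$ is continuous on $\widetilde X$. Functions on $X$ are regarded as functions on $\widetilde X$ by ignoring the sign.

Define
$$c_{(k,R)}(t)=t+2\pi ik,\qquad c_{(k,L)}(t)=-t+2\pi ik,\qquad c(t,s)=c_{s_0}(t).$$
The map $c$ is *proper*: a sequence in $X$ or $\widetilde X$ on which $c$ is bounded has a convergent subsequence. For $X$ this follows from $2\pi|s_n|\le F^n(t)$ for $n\ge1$. For $\widetilde X$, once the addresses converge to $s$, pass to a subsequence whose signed addresses are all $\ge(s,+)$ or all $\le(s,-)$.

### The map

We have
$$(f')^2=f^2-4ab.\tag{3}$$
Put
$$R_0=2\sqrt{1+|ab|},\qquad \Delta=i[R_0,\infty),\qquad \Omega=\{|w|>R_0\}\setminus\Delta.$$
For $w\in\Omega$, the root $\xi$ of $\xi^2-w\xi+ab=0$ with larger modulus satisfies $|\xi-w|<|w|/2$. With any fixed choice of logarithms, the branches of $f^{-1}$ on $\Omega$ are
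$$g_{(k,R)}=\log\xi-\log a+2\pi ik,\qquad g_{(k,L)}=-\log\xi+\log b+2\pi ik.$$
Their images, the fundamental domains, are disjoint and asymptotic to horizontal half-strips. Their anticlockwise order at infinity, starting from $\Delta$, is the order of $\mathcal A$. By (3), every local branch of $f^{-1}$ on $\{|w|>R_0\}$ has derivative of modulus at most $1/2$.

There are constants $B,B'$, depending only on $f$, such that
$$|g_\alpha(w)-c_\alpha(\log|w|)|\le B\qquad(w\in\Omega),\tag{4}$$
$$\bigl|\log|w|-\ell_\alpha(t)\bigr|\le B'\qquad(|w|\ge1,\ t\ge0,\ |w-c_\alpha(t)|\le B).\tag{5}$$
The first bound follows from the formulas for $g_\alpha$. The second says that $|w|$ is comparable to $1+t+2\pi|\alpha|$.

The *deck group* $G$ is generated by $z\mapsto z+2\pi i$ and $z\mapsto\log b-\log a-z$. Its orbits are the fibres of $f$, and the stabiliser of $z$ has order $\deg(f,z)\in\{1,2\}$. The rule $\chi\circ g_\alpha=g_{\chi\alpha}$ defines a simply transitive action of $G$ on $\mathcal A$. Hence $G$ acts on $X$ and $\widetilde X$ by homeomorphisms, changing only $s_0$.

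We use two standard lifting facts.

**(C)** The map $f^n$ has no asymptotic values and finitely many critical values, all in $P$. Suppose a disc $U$ centred at $w$ contains none of them, except possibly $w$. Then on each component of $f^{-n}(U)$, the map $f^n$ is conformally equivalent to $\zeta\mapsto\zeta^d$ on $\mathbb D$, with $w$ corresponding to $0$. In particular, a sequence in one component converges if its image converges to $w$.

**(U)** Two lifts of a curve under $f^n$ that agree at one point coincide, provided one of them contains no critical point of $f^n$.

Finally, an orbit that meets critical points three times visits some critical value twice, and so falls into a superattracting cycle. Hence
$$\deg(f^n,z)\in\{1,2,4\}\qquad(z\in J(f)).\tag{6}$$

## 3. The conjugacy near infinity

Put $K=B+B'$ and fix $Q>R_0+2K$. Define
$$X_n=\{x\in X:t_j(x)\ge Q\text{ for all }j\ge n\}=\mathcal F^{-n}(X_0),\qquad X_\infty=\bigcup_nX_n.$$
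The sets $X_n$ are closed and increasing, and each meets every hair in a half-line. By (1), $X+Q\subset X_0$, and $X_\infty$ contains every point that is not the endpoint of its hair.

The first lemma is the usual contraction argument; compare [R1], [RS] and [P1, §3].

**Lemma 1.** *There is a continuous injection $h:X_0\to J(f)$ with*
$$h(x)=g_{s_0}(h(\mathcal Fx)),\qquad|h(x)-c(x)|\le2K.\tag{7}$$
*Its image contains every $z$ such that $|\operatorname{Re}f^n(z)|\ge Q+3K$ for all $n\ge0$.*

*Proof.* For $x\in X_0$, the disc $D_x=\overline D(c(x),2K)$ lies in one of the half-planes $\{\pm\operatorname{Re}z>R_0\}$. On these, each $g_\alpha$ is $\frac12$-Lipschitz. Since $t=\ell_{s_1}(t_1(x))$, estimates (4) and (5) give $|g_{s_0}(c(\mathcal Fx))-c(x)|\le K$. Thus $g_{s_0}(D_{\mathcal Fx})\subset D_x$. The continuous maps
$$x\mapsto g_{s_0}\circ\dots\circ g_{s_{n-1}}(c(\mathcal F^nx))$$
therefore converge uniformly to a map $h$ satisfying (7). By (1), $h(x+\tau)$ escapes for $\tau>0$, so $h(x)\in\overline{I(f)}=J(f)$.

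If $h(x)=h(x')$, the addresses agree because the domains $g_\alpha(\Omega)$ are disjoint. Also $|t_n(x)-t_n(x')|\le4K$ for all $n$, so $x=x'$ by (1).

Now let $z$ be as in the statement. Put $z_n=f^n(z)$ and $\rho_n=\log|z_{n+1}|$, and define $s_n$ by $z_n=g_{s_n}(z_{n+1})$. By (4) and (5),
$$|z_n-c_{s_n}(\rho_n)|\le B,\qquad \rho_n\ge Q+2K,\qquad|\rho_n-\ell_{s_{n+1}}(\rho_{n+1})|\le K.$$
Let $I_n=[\rho_n-2K,\rho_n+2K]$. Each $\ell_\alpha$ is $\frac12$-Lipschitz on $[1,\infty)$, so $\ell_{s_{n+1}}(I_{n+1})\subset I_n$. By nested intervals there is $x=(t,s)\in X_0$ with $t_n(x)\in I_n$ for all $n$. For every $n$, the points $z_n$ and $h(\mathcal F^nx)$ lie in the same half-plane and are at most $5K$ apart. Pulling back gives $|z-h(x)|\le5K2^{-n}$, so $z=h(x)$. ∎

Since $c$ is proper, $h$ is a homeomorphism onto its image. This image is forward invariant and contains no critical point. By (7), $h$ commutes with $G$. We write $\Gamma_s$ for the curve $t\mapsto h(t,s)$. These curves lie in $\Omega$, tend to $\infty$, and are pairwise disjoint.

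## 4. The ends of rays are uniformly short

This is the only section of the proof that uses (H) directly. The next lemma is a shrinking lemma in the tradition of Mañé [M]; see [BM] for entire functions. We need it in the Euclidean metric, uniformly on the unbounded set $J(f)$.

**Lemma 2.** *There are $\delta>0$ and numbers $\varepsilon_n\to0$ such that every connected set $A\subset J(f)$ with $\operatorname{diam}f^n(A)\le\delta$ has $\operatorname{diam}A\le\varepsilon_n$.*

*Proof.* **Step 1.** *For each $\eta>0$ there is a set $E_\eta$ on which $f^n\to\infty$ uniformly and which meets $D(z,\eta)$ for every $z\in J(f)$.*

The set $E=h(X+Q)$ escapes uniformly, by (1) and (7). The space $X$ contains every $(t,s)$ with $t\ge0$ and $|s_1|=|s_2|=\dots=0$. Hence $E$ meets every disc of radius $M=Q+2K+4$.

If $|f(z)|$ is large enough, then by (3) the inverse branch on $D(f(z),M)$ that sends $f(z)$ to $z$ has derivative smaller than $\eta/M$ in modulus. So $D(z,\eta)$ meets $f^{-1}(E)$. The remaining points $z\in J(f)$ form a bounded set modulo $2\pi i$. Since $J(f)=\overline{I(f)}$, it suffices to add to $f^{-1}(E)$ finitely many escaping points and their translates by $2\pi i\mathbb Z$.

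**Step 2: pulling back from a bounded region.** Fix $w\in J(f)$. By (H), there is $r>0$ with $D(w,2r)\cap P\subset\{w\}$. Let $V$ be a component of $f^{-n}(D(w,2r))$, where $n\ge1$. By (C) and (6), there is a conformal map $\psi:\mathbb D\to V$ with
$$f^n(\psi(\zeta))=w+2r\zeta^d,\qquad d\le4,\qquad\psi(0)\in J(f).$$
By Koebe's theorem, $V\supset D(\psi(0),|\psi'(0)|/4)$. Let $\lambda_n$ be the supremum of $|\psi'(0)|$ over all components $V$. Since $V$ contains only one preimage of $w$, it omits $\psi(0)+2\pi i$, so $\lambda_n\le8\pi$. For large $n$ every $V$ misses $E_\eta$, so $\lambda_n\le4\eta$. Thus $\lambda_n\to0$.

Suppose that $A\subset V$ is connected and $f^n(A)\subset D(w,r)$. Put $\rho=\operatorname{diam}f^n(A)/(2r)\le1$. The set $A'=\psi^{-1}(A)$ lies in $D(0,2^{-1/4})$. There $|\psi'|\le C\lambda_n$ with $C$ absolute, by Koebe's distortion theorem. For $\zeta,\zeta_0\in A'$,
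$$\prod_{\omega^d=1}|\zeta-\omega\zeta_0|=|\zeta^d-\zeta_0^d|\le\rho.$$
So the connected set $A'$ is covered by at most four closed discs of radius $\rho^{1/4}$. Hence $\operatorname{diam}A\le8C\lambda_n\rho^{1/4}$.

Cover $J(f)\cap\overline D(0,R_0+1)$ by finitely many of the discs $D(w,r/2)$. We obtain $\delta\in(0,1]$ and $\mu_n\to0$ such that
$$\operatorname{diam}A\le\mu_n(\operatorname{diam}f^n(A))^{1/4}\tag{8}$$
whenever $A\subset J(f)$ is connected, $\operatorname{diam}f^n(A)\le\delta$, and $f^n(A)$ meets $\overline D(0,R_0+1)$. With $\mu_0=1$, (8) also holds for $n=0$, even without the last condition.

**Step 3: the general case.** Let $A$ be as in the lemma. Let $m\le n$ be the largest index for which $f^m(A)$ meets $\overline D(0,R_0+1)$, or $m=0$ if there is none. A set of diameter at most $1$ that misses this disc lies in a disc on which all branches of $f^{-1}$ are $\frac12$-Lipschitz. Hence $\operatorname{diam}f^m(A)\le2^{m-n}\delta$. By (8) we may take
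$$\varepsilon_n=\max_{0\le m\le n}\mu_m2^{(m-n)/4},$$
which tends to $0$. ∎

A *lifted arc* is a continuous map $\gamma:I\to\mathbb C$, where $I\subset X_\infty$ is an interval in a hair, such that
$$f^n\circ\gamma=h\circ\mathcal F^n\quad\text{on }I\cap X_n,\text{ for every }n.$$
It takes values in $J(f)$, and it may turn either way at critical points. Its image under $f^p$ is a lifted arc parametrised by $\mathcal F^p(I)$.

**Lemma 3.** *There are finite numbers $d_m\to0$ such that every lifted arc with $I\cap X_m=\emptyset$ has diameter at most $d_m$.*

*Proof.* Let $d(m,n)$ be the supremum of the diameters of lifted arcs with $I\subset X_n\setminus X_m$, taken to be $0$ if $n\le m$. It has three properties.

(i) $d(l,n)\le d(l,m)+d(m,n)$. To see this, cut $I$ where it enters $X_m$.

(ii) If $d(m,n)\le\delta$, then $d(m+p,n+p)\le\varepsilon_p$. This is Lemma 2.

(iii) $d(n,n+1)\le k\varepsilon_{n+1}$, with $k$ independent of $n$. Indeed, $t_n<Q$ on $X_{n+1}\setminus X_n$, so $\mathcal F^{n+1}(I)$ lies in the compact set
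$$\{(t,s)\in X_0:t+2\pi|s_0|\le F(Q)\}.$$
By uniform continuity, every interval in this set can be cut into a fixed number $k$ of pieces whose $h$-images have diameter at most $\delta$. Apply Lemma 2 to the corresponding pieces of the arc.

Choose $p\ge1$ with $\varepsilon_p\le\delta/2$. By (i) and (iii), choose $N$ with $d(N,N+p)\le\delta/2$. We claim that $d(N,n)\le\delta$ for all $n$. This is clear for $n\le N+p$. For larger $n$, the inductive hypothesis $d(N,n-p)\le\delta$ gives
$$d(N,n)\le d(N,N+p)+d(N+p,n)\le\delta/2+\varepsilon_p\le\delta.$$
Put $d_m=\sup_nd(m,n)$. By (ii), $d_{N+j}\le\varepsilon_j\to0$. By (i) and (iii), every $d_m$ is finite. Finally, each compact subinterval of $I$ lies in some $X_n$, so $d_m$ is the required bound. ∎

## 5. The two sides of a hair

Continuing a ray through critical points as a left or right limit is familiar for polynomials [GM]. For entire functions the idea is developed in [P4]. We lift under $f^n$ in a single step, so that we only ever compare the disjoint curves $\Gamma_s$.

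**Lemma 4.** *There are continuous maps $\varphi_n:\widetilde X_n\to J(f)$, equal to $h$ on $\widetilde X_0$, such that $f^n\circ\varphi_n=h\circ\mathcal F^n$ and*
$$\varphi_{n+1}|_{\widetilde X_n}=\varphi_n,\qquad f\circ\varphi_{n+1}=\varphi_n\circ\mathcal F,\qquad\chi\circ\varphi_{n+1}=\varphi_{n+1}\circ\chi\quad(\chi\in G).\tag{9}$$
*Traversed from infinity, the curve $\varphi_n(\cdot,s,+)$ turns right at each critical point it passes through, and $\varphi_n(\cdot,s,-)$ turns left.*

*Proof.* **Order at infinity.** We first show that if $s<s'$, then $\Delta,\Gamma_s,\Gamma_{s'}$ tend to $\infty$ in anticlockwise order. Orient $\Gamma_s$ towards $\infty$. The claim is equivalent to the existence of arcs in $\Omega$, arbitrarily near $\infty$, that leave $\Gamma_s$ on its left side and reach $\Gamma_{s'}$ without meeting $\Gamma_s$ again.

If $s_0\ne s_0'$, the claim follows from the order of the domains $g_\alpha(\Omega)$. The formulation by arcs is preserved by each conformal map $g_\alpha$. The general case follows by induction on the first index at which $s$ and $s'$ differ.

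**Construction.** Fix $n$ and a hair, and let $[u,\infty)\times\{s\}$ be its intersection with $X_n$. Put $\Gamma(t)=h(\mathcal F^n(t,s))$ for $t\ge u$. Then $\Delta\cup\{\infty\}\cup\Gamma$ is an arc in the sphere. By the Schoenflies theorem, there is an orientation-preserving homeomorphism $\Theta$ of $\mathbb C$ with
$$\Theta(\Gamma(t))=t,\qquad\Theta(\Delta)=(-\infty,-1].$$
For small $\eta>0$, the simply connected slit domain
$$W=\{w:0<\operatorname{dist}(w,[u,\infty))<\eta\}$$
contains no branch value of $\Theta\circ f^n$.

Take the local inverse of $\Theta\circ f^n$ that sends $u+Q$ to $h(u+Q,s)$. Its restrictions to an upper and a lower half-disc extend to inverse branches $\psi_+$ and $\psi_-$ on $W$. Small half-discs and slit discs are connected. So by (C), each $\psi_\pm$ has a limit at $u$, and limits from above and from below at every $t>u$. Define
$$\varphi_n(t,s,\pm)=\psi_\pm(t\pm i0)\qquad(t\ge u).$$
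This is a continuous lift of $\Gamma$ under $f^n$. By (U), it equals $h(t,s)$ when $(t,s)\in X_0$.

For $t>u$, the image under $\psi_+$ of a small upper half-disc at $t$ is a sector disjoint from $f^{-n}(\Gamma)$. The curve $\varphi_n(\cdot,s,+)$, traversed from infinity, runs along the boundary of this sector and keeps it on the right. So it turns right at critical points. The sign $-$ is symmetric.

**Continuity.** Let $(x^k,*_k)\to(x,+)$ in $\widetilde X_n$, where $x=(t,s)$ and $x^k=(t^k,s^k)$. The sign $-$ is again symmetric. We know continuity along the signed hair, so we may assume $s^k>s$. Then $\sigma^ns^k>\sigma^ns$ for large $k$. With $u,\Theta,W,\psi_+$ belonging to $s$, put
$$\gamma_k(\tau)=\Theta\bigl(h(\mathcal F^n(x^k+\tau))\bigr)\qquad(\tau\ge0).$$
For large $k$ these curves have the following properties.

- They converge to $\tau\mapsto t+\tau$ locally uniformly. By (1) and (7), they tend to $\infty$ as $\tau\to\infty$, uniformly in $k$.
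- They avoid $(-\infty,-1]\cup[u,\infty)$, since $h$ is injective with values in $\Omega$.
- They end in the upper half-plane, by the order at infinity.

Fix $\tau\ge0$ with $t+\tau>u$. For large $k$, the curve $\gamma_k|_{[\tau,\infty)}$ also avoids $[-1,u]$, so it lies in the upper half-plane. Hence
$$\psi_+(\gamma_k(\tau))\to\varphi_n(x+\tau,+).\tag{10}$$
This also holds if $t+\tau=u$, because $\psi_+$ has an unrestricted limit at $u$.

For large $k$ we have $\gamma_k([0,Q])\subset W$. Then $\psi_+(\gamma_k(\tau))$ and $\varphi_n(x^k+\tau,*_k)$, for $0\le\tau\le Q$, are lifts of the same curve under $f^n$. At $\tau=Q$ both converge to $h(x+Q)$: the first by (10), and the second because it equals $h(x^k+Q)$. As $f^n$ is injective near $h(x+Q)$, the lifts agree at $\tau=Q$ for large $k$. By (U), they agree at $\tau=0$. Now (10) gives $\varphi_n(x^k,*_k)\to\varphi_n(x,+)$.

**The identities (9).** Each identity holds on $\widetilde X_0$, and its two sides are lifts of $h\circ\mathcal F^{n+1}$ under the same map, $f^n$ or $f^{n+1}$. By (U), it holds on every signed hair for which $\Gamma_{\sigma^{n+1}s}$ avoids the critical values of these two maps. This excludes only finitely many values of $\sigma^{n+1}s$.

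It remains to see that the other hairs are dense in each $\widetilde X_m$. Given $(t,s,+)\in\widetilde X_m$, let $s^k$ be $s$ with its $k$-th symbol replaced by its successor in $\mathcal A$. By (1), the points $(t+F^{-k}(2\pi),s^k,+)$ lie in $\widetilde X_m$. They converge to $(t,s,+)$, and the addresses $\sigma^{n+1}s^k$ with $k>n$ are distinct. For the sign $-$, use predecessors. ∎

## 6. Proof of the theorem

**The map $\varphi$, and (a).** For $x\in X$, let $r_m(x)$ be the first point of $X_m$ on the half-line $x+[0,\infty)$. (A similar retraction is used in [P5].) Its first coordinate is
$$\sup_{n\ge m}\ \max\{t,\ \ell_{s_1}\circ\dots\circ\ell_{s_n}(Q)\}.$$
The $n$-th term is continuous in $x$. By (1), it lies between $t$ and $t+F^{-n}(Q)$, and $F^{-n}(Q)\to0$. So the supremum is a uniform limit of finite maxima, and $r_m$ is continuous. It is also continuous on $\widetilde X$, where it keeps the signed address.

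By Lemma 4, on each signed hair the maps $\varphi_n$ fit together to give a lifted arc. The interval $[r_nx,r_mx)$ misses $X_m$, so Lemma 3 gives
$$|\varphi_n\circ r_n-\varphi_m\circ r_m|\le d_m\qquad(n\ge m).$$
Thus $\varphi_m\circ r_m$ converges uniformly to a continuous map $\varphi:\widetilde X\to J(f)$ that extends every $\varphi_n$. As $\widetilde X_\infty$ is dense, (9) shows that $\varphi$ satisfies (a) and commutes with $G$. Taking $m=0$ gives
$$|\varphi-c|\le M_0:=d_0+Q+3K.\tag{11}$$

**(b).** By (a) and (11), $\varphi(x,*)$ escapes if and only if $c(\mathcal F^nx)\to\infty$. Since
$$t_n(x)\le|c(\mathcal F^nx)|\le F(t_{n-1}(x)),$$
this happens if and only if $x\in X_{\rm esc}$.

**(c) and surjectivity.** Let $y\in\widetilde X$. By (2), $G$ acts simply transitively on $\mathcal F^{-1}(y)$. The map $\varphi$ sends this set equivariantly to the $G$-orbit $f^{-1}(\varphi(y))$. It therefore takes each value $z$ in that orbit exactly $\deg(f,z)$ times. Hence
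$$\#\varphi^{-1}(z)=\deg(f,z)\cdot\#\varphi^{-1}(f(z)).\tag{12}$$
If $z\in I(f)$, then $|\operatorname{Re}f^j(z)|\to\infty$, because $f$ is bounded on vertical strips. Choose $n$ with $|\operatorname{Re}f^j(z)|\ge Q+M_0$ for all $j\ge n$. By (11), $\varphi^{-1}(f^n(z))\subset\widetilde X_0$. By Lemma 1, this fibre consists of exactly two points, one of each sign. Now (12) and (6) give (c).

In particular, the image of $\varphi$ contains $I(f)$. It is closed, by (11) and the properness of $c$. So it equals $J(f)$.

**(d) and landing.** If two points of a signed hair have the same image, then by (a) and (11) their coordinates $t_n$ stay a bounded distance apart. By (1), the points coincide. So $\varphi$ is injective on signed hairs.

Together with (a), (1) and (11), this shows that $\varphi$ maps each closed half-line of a signed hair that omits the endpoint to a ray tail. By (9) and the turning rule, $\varphi_n(\cdot,s,*)$ is the $n$-th tail in the definition of $\Gamma(s,*)$. So $\varphi$ maps the signed hair bijectively onto $\overline{\Gamma(s,*)}$.

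Conversely, let $\gamma$ be any ray tail. By Lemma 1, its far end lies in $h(X_0)$, and so does all of $f^N\circ\gamma$ for large $N$. As $h$ is an embedding, the far end lies on a single curve $\Gamma_s$, and $h^{-1}\circ f^N\circ\gamma$ parametrises a half-line in the hair of $\sigma^Ns$. So we can reparametrise $\gamma$ by a half-line in the hair of $s$ in such a way that $f^N\circ\gamma=h\circ\mathcal F^N$. This parametrisation does not depend on the large number $N$, and $\gamma=h$ far out. By (U), $\gamma$ is a lifted arc.

It follows that every dynamic ray is a lifted arc on an open half-line $(u,\infty)\times\{s\}$ of a hair. In particular, every canonical ray has the address of a hair. Also, the image of a signed hair without its endpoint cannot be prolonged, so it is a dynamic ray. It lands at the image of the endpoint. This proves (d).

Finally, let $\gamma$ be any dynamic ray, parametrised as above. If $(u,s)\in X_n$ for some $n$, then $f^n\circ\gamma$ has a limit at $u$, and so does $\gamma$ by (C). Otherwise, for each $m$, some interval $(u,u')\times\{s\}$ misses the closed set $X_m$. Its image has diameter at most $d_m$ by Lemma 3. Since $d_m\to0$, the ray lands in this case too. ∎

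## 7. Comparison of the hypotheses

**Proposition.** *Every strongly postcritically separated cosine map satisfies* (H). *The converse is false.*

*Proof.* Suppose $f$ is strongly postcritically separated and (H) fails. Then some critical orbit $(z_n)$ consists of distinct points and accumulates at a point $w\in J(f)$. This orbit lies in $J(f)$, because $P\setminus J(f)$ is compact. By the separation inequality, the number of its points in an annulus $\{r\le|z|\le2r\}$ is bounded independently of $r>0$. So $0$ is its only possible finite limit point, and $w=f(w)=0$.

The orbit enters $\mathbb D$ infinitely often, but it visits the bounded set $f(\mathbb D)\setminus\mathbb D$ only finitely often. Hence it eventually stays in $\mathbb D$, and $z_n\to0$. Therefore $|z_{n+1}/z_n|\to|f'(0)|$. This limit is at most $1$ because $z_n\to0$, and at least $1$ because $0\in J(f)$. So annuli $\{r\le|z|\le2r\}$ contain arbitrarily many consecutive points of the orbit, a contradiction.

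To see that the converse fails, let $k$ be a large integer. For $n\ge1$, let $D_n$ be the closed unit disc about $\operatorname{arccosh}(n+1)+2\pi ikn$. If $z_n\in D_n$ for all $n$, then $z_{n+1}/z_1=(n+1)(1+O(1/k))$, uniformly in $n$. So for large $k$ the continuous map
$$(z_n)_{n\ge1}\longmapsto\bigl(\operatorname{arccosh}(z_{n+1}/z_1)+2\pi ikn\bigr)_{n\ge1}$$
sends the compact convex set $\prod_nD_n$ into itself. By the Schauder–Tychonoff theorem it has a fixed point $(z_n)$.

The cosine map $f(z)=z_1\cosh z$ has critical values $\pm z_1$ and satisfies $f(\pm z_n)=z_{n+1}$. Both critical values escape, so (H) holds. But $|z_{n+1}-z_n|$ is bounded while $z_n\to\infty$, so the separation inequality fails. ∎

## References

- [BM] W. Bergweiler and S. Morosawa, *Semihyperbolic entire functions*, Nonlinearity 15 (2002).
- [E] A. Eremenko, *On the iteration of entire functions*, Banach Center Publ. 23 (1989).
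- [EL] A. Eremenko and M. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier 42 (1992).
- [GM] L. Goldberg and J. Milnor, *Fixed points of polynomial maps II: Fixed point portraits*, Ann. Sci. École Norm. Sup. 26 (1993).
- [M] R. Mañé, *On a theorem of Fatou*, Bol. Soc. Brasil. Mat. 24 (1993).
- [MB] H. Mihaljević-Brandt, *Semiconjugacies, pinched Cantor bouquets and hyperbolic orbifolds*, Trans. Amer. Math. Soc. 364 (2012); arXiv:0907.5398.
- [P1] L. Pardo-Simón, *Topological dynamics of cosine maps*, Math. Proc. Cambridge Philos. Soc. (published online 2022); arXiv:2003.07250. Theorem numbers refer to the arXiv version.
- [P2] L. Pardo-Simón, *Splitting hairs with transcendental entire functions*, arXiv:1905.03778.
- [P3] L. Pardo-Simón, *Orbifold expansion and entire functions with bounded Fatou components*, arXiv:1905.07269.
- [P4] L. Pardo-Simón, *Combinatorics of criniferous entire maps with escaping critical values*, Conform. Geom. Dyn. 25 (2021), 51–78; arXiv:2010.09855.
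- [P5] L. Pardo-Simón, *Criniferous entire maps with absorbing Cantor bouquets*, Discrete Contin. Dyn. Syst. 42 (2022).
- [R1] L. Rempe, *Topological dynamics of exponential maps on their escaping sets*, Ergodic Theory Dynam. Systems 26 (2006).
- [R2] L. Rempe, *Rigidity of escaping dynamics for transcendental entire functions*, Acta Math. 203 (2009).
- [RS] G. Rottenfußer and D. Schleicher, *Escaping points of the cosine family*, arXiv:math/0403012.
- [S] D. Schleicher, *The dynamical fine structure of iterated cosine maps and a dimension paradox*, Duke Math. J. 136 (2007); arXiv:math/0406255.
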